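# $\mathrm{SL}_2$-modules of homological dimension at most 15: a proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brouwer and Popoviciu classified the systems of binary forms whose algebra of invariants has homological dimension between 4 and 15. In each case they gave the degrees of the generators and of a system of parameters. Their proof relies on large machine computations. We prove the whole theorem by hand.

## 1. Introduction

Let $G=\mathrm{SL}_2(\mathbb C)$ and let $V_n$ be the module of binary forms of degree $n\ge1$. We write $(n_1,\dots,n_p)$ for $V=V_{n_1}\oplus\dots\oplus V_{n_p}$. Let $R=R(V)=\mathcal O(V)^G$, let $r$ be its minimal number of generators, and let $m=\dim R$. Then $m=\dim V-3$ unless $V$ is $V_1$ or $V_2$. The homological dimension of $R$ is $\operatorname{hd}V=r-m$ [Po].

**Theorem 1.** *We have $4\le\operatorname{hd}V\le15$ exactly for the modules below. For each, $R$ has a minimal generating set and a homogeneous system of parameters (hsop) with the degrees shown. Exponents denote repetition.*

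| $V$ | hd | $m$ | hsop | $r$ | generators |
|---|---|---|---|---|---|
| $(1^6)$ | 6 | 9 | $2^9$ | 15 | $2^{15}$ |
| $(1^7)$ | 10 | 11 | $2^{11}$ | 21 | $2^{21}$ |
| $(1^8)$ | 15 | 13 | $2^{13}$ | 28 | $2^{28}$ |
| $(1^3,2)$ | 4 | 6 | $2^3,3^3$ | 10 | $2^4,3^6$ |
| $(1^4,2)$ | 9 | 8 | $2^4,3^3,6$ | 17 | $2^7,3^{10}$ |
| $(1^2,2^2)$ | 6 | 7 | $2^4,3^3$ | 13 | $2^4,3^6,4^3$ |
| $(1^3,2^2)$ | 15 | 9 | $2^5,3^4$ | 24 | $2^6,3^{12},4^6$ |
| $(1,2^3)$ | 5 | 8 | $2^5,3^3$ | 13 | $2^6,3^4,4^3$ |
| $(2^4)$ | 5 | 9 | $2^9$ | 14 | $2^{10},3^4$ |
| $(1,2^4)$ | 13 | 11 | $2^7,3^4$ | 24 | $2^{10},3^8,4^6$ |
| $(2^5)$ | 13 | 12 | $2^{12}$ | 25 | $2^{15},3^{10}$ |
| $(1,1,3)$ | 8 | 5 | $2,4^4$ | 13 | $2,4^8,6^4$ |
| $(1,2,3)$ | 9 | 6 | $3^2,4^3,5$ | 15 | $2,3^3,4^4,5^4,6^2,7$ |
| $(2,2,3)$ | 11 | 7 | $2^2,3,4,5^2,6$ | 18 | $2^3,3^2,4^2,5^4,6^3,7^4$ |
| $(1,1,4)$ | 14 | 6 | $2,3,5^2,6^2$ | 20 | $2^2,3,5^5,6^5,9^7$ |
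| $(1,2,4)$ | 11 | 7 | $2^2,3^2,4,5,6$ | 18 | $2^2,3^3,4^2,5^3,6^4,7^2,8,9$ |
| $(2,2,4)$ | 11 | 8 | $2^3,3^3,4^2$ | 19 | $2^4,3^4,4^5,5^2,6^4$ |
| $(3,4)$ | 14 | 6 | $2,3,4,5,6,7$ | 20 | $2,3,4,5^2,6^2,7^3,8^3,9^4,10^2,11$ |
| $(4,4,4)$ | 13 | 12 | $2^6,3^6$ | 25 | $2^6,3^{10},4^6,5^3$ |

**Previous work.** Popov [Po] classified the modules with $\operatorname{hd}\le3$. Theorem 1 is due to Brouwer and Popoviciu [BP, Theorem 1.2], and many of its generator counts go back to the nineteenth century. We correct one misprint in the arXiv version of [BP]. It lists four generators of $(1,1,3)$ under degree 5, although that module has no invariants of odd degree.

The proof in [BP] is the only one I know. It uses:

- about thirty computed Poincaré series, and an algorithm that extracts bounds from them;
- the computed generators for $V_7,V_9,V_{10},V_{12}$ and $V_1\oplus V_8$;
- classical tables for systems of several forms;
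- computations in Singular to verify parameters;
- rank computations to verify generators, one of them for a matrix with $10^{10}$ entries.

**What is new.** The proof below needs none of these machine computations and none of the tables for several forms. There are two main simplifications.

1. We find the generators directly, without degree bounds or Poincaré series. Modulo the invariants of the individual forms, seven of the last eight rows reduce to splitting monomials, together with one identity.
2. One slice representation, of a group of order three, excludes all $V_n$ with $n\ge10$ and ten further modules. The remaining exclusions are similar short counts.

The use of slices to bound $r$ is due to Kac [K] and Popov [Po]. Sections 3.2 and 3.3 are a form of Gordan's method [GY, O]. Section 3.4 uses trace reductions in the manner of Spencer and Rivlin [SR]. In Section 4, the dimension count for linear and quadratic forms and the parameters for $(3,4)$ are adapted from [BP], and the device of adding two equations is that of Schmitt and Vogel [SV].

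## 2. Standard facts

An invariant is *decomposable* if it lies in $R_+^2$. *Basic invariants* are the members of a multihomogeneous minimal generating set. Indecomposable invariants of distinct multidegrees can be taken to be basic. We write $(P,Q)_k$ for the $k$-th transvectant, and $\sim$ for equality up to a nonzero scalar.

If $V'$ is a summand of $V$, the basic invariants of $V$ that involve only $V'$ are basic invariants of $V'$. The other $r(V)-r(V')$ generate $R(V)$ over $R(V')$. Comparing transcendence degrees gives
$$\operatorname{hd}V'\le\operatorname{hd}V.\tag{1}$$
The same holds for any reductive group.

The *covariants* of $W$ are the elements of $R(V_1\oplus W)$, and their *order* is their degree in $V_1$. Squaring linear forms identifies $\mathcal O(V_2)/(\mathrm{disc})$ with the even functions on $V_1$. Hence
$$R(V_2\oplus W)/(\mathrm{disc})=\text{the algebra of covariants of $W$ of even order}.\tag{2}$$
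If all forms in $W$ have even degree, then all orders are even, so
$$\operatorname{hd}(V_1\oplus W)=\operatorname{hd}(V_2\oplus W).\tag{3}$$

Besides the Clebsch–Gordan formula, we quote the following results.

**(A) Single forms** [GY, S]. The basic invariants of $V_2$, $V_3$, $V_4$, $V_5$, $V_6$, $V_8$ have degrees, respectively,
$$2;\quad 4;\quad 2,3;\quad 4,8,12,18;\quad 2,4,6,10,15;\quad 2,3,\dots,10.$$
The quintic has 23 basic covariants and the sextic has 26. For $n=3,4$, the covariant algebra of $V_n$ modulo the basic invariants is
$$\mathbb C[F,H,T]/(T^2-H^3).$$
Here $F$ is the form, $H\sim(F,F)_2$ and $T\sim(F,H)_1$. Their degrees are $1,2,3$ and their orders are $n,\,2n-4,\,3n-6$. The *monomials* $F^aH^bT^c$ with $c\le1$ form a basis, which is closed under multiplication.

**(B) First fundamental theorems** [W, Pr]. The $\mathrm{SL}_2$-invariants of vectors $u_a$ and $2\times2$ matrices are generated by the functions $\operatorname{tr}w$ and $\det(u_a,wu_b)$, where $w$ is a word in the matrices. The orthogonal invariants of symmetric matrices are generated by traces of words.

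**(C) Hilbert–Mumford** [MFK]. All of $R_+$ vanishes at $(f_1,\dots,f_p)$ if and only if the $f_i$ have a common root of multiplicity $>n_i/2$ in each $f_i$. A set of $m$ homogeneous invariants is an hsop if and only if its zero set is this *nullcone*. If there is no common root of multiplicities $\ge n_i/2$, the point is *stable*: its orbit is closed and its stabilizer is finite. The orbit of $(xy)^k$ is also closed.

**(D) Luna's theorem** [L]. Let $w\in V$ have closed orbit and stabilizer $K$, and let $N$ be a $K$-stable complement to $\mathfrak gw$. Then $\nu\mapsto w+\nu$ induces a map $N/\!/K\to V/\!/G$ that is étale at $0$.

**(E) Cayley–Sylvester formula** [Sp]. The space of covariants of $V_n$ of degree $d$ and order $k$ has dimension equal to the coefficient of $\xi^{(nd-k)/2}$ in
$$\frac{(1-\xi^{d+1})\cdots(1-\xi^{d+n})}{(1-\xi^2)\cdots(1-\xi^n)}.$$
We need only a few values, for $n=5$ and $n=7$.

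## 3. Generators

### 3.1 Linear and quadratic forms

Let $V=(1^s,2^t)$. Regard the forms as vectors $u_a$ and traceless $2\times2$ matrices $q_i$. We have $q_iq_j+q_jq_i=\operatorname{tr}(q_iq_j)I$, and the alternating sum of the products $q_iq_jq_k$ is $3\operatorname{tr}(q_iq_jq_k)I$. So every word is a combination of $I$, the $q_i$ and the $[q_i,q_j]$, with coefficients that are polynomials in these traces. By (B), $R$ is generated by:

- in degree 2, $\det(u_a,u_b)$ for $a<b$, and $\operatorname{tr}(q_iq_j)$ for $i\le j$;
- in degree 3, $\det(u_a,q_iu_b)$ for $a\le b$, and $\operatorname{tr}(q_iq_jq_k)$ for $i<j<k$;
- in degree 4, $\det(u_a,[q_i,q_j]u_b)$ for $a\le b$ and $i<j$.

These are nonzero and have distinct multidegrees. The only product in any of these multidegrees is $\det(u_a,u_b)\operatorname{tr}(q_iq_j)$. It is symmetric in $i,j$, whereas the generator is skew. So the set is minimal, and
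$$r=\binom s2+\binom{t+1}2+\binom t3+\binom{s+1}2\binom{t+1}2 .$$

For $(s,t)=(9,0),(5,1),(4,2),(2,3),(1,5),(0,6)$ this gives $\operatorname{hd}=21,16,28,16,26,26$. By (1), only finitely many pairs remain. Substitution shows that those with $4\le\operatorname{hd}\le15$ are the first eleven rows of the table.

### 3.2 The triples $(a,b,n)$ with $a\le b\le2$ and $n\in\{3,4\}$

Let $\bar R$ be $R$ modulo the basic invariants of the individual forms. It suffices to find a minimal generating set of $\bar R$.

Start with $(1,1,n)$. Regard the linear forms as vectors $u,v$, and put $z=\det(u,v)$. For a form $P$ of order $k$, define its polars $P_i$ by
$$P(u+\lambda v)=\sum_{i=0}^k\binom ki P_i\lambda^i.$$
By Clebsch–Gordan and (A), the elements $z^eP_i$, with $P$ a monomial, are a basis of $\bar R$. The element $z^eP_i$ has degree $k-i+e$ in $u$ and degree $i+e$ in $v$.

With $J=(P,Q)_1$, we have
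$$P_iQ_j\equiv(PQ)_{i+j}\pmod z,\tag{4}$$
$$P_iQ_{j+2}-P_{i+2}Q_j\equiv2zJ_{i+j+1}\pmod{z^2}.\tag{5}$$
To check (4), put $v=\lambda u$. To check (5), we may assume by bilinearity that $P$ and $Q$ are powers of linear forms $\alpha$ and $\beta$. The left side then has the factor
$$\alpha(u)^2\beta(v)^2-\alpha(v)^2\beta(u)^2=z\det(\alpha,\beta)\bigl(\alpha(u)\beta(v)+\alpha(v)\beta(u)\bigr).$$
Divide by $z$ and put $v=\lambda u$.

By (2), $\bar R(1,2,n)$ is the part of $\bar R(1,1,n)$ that is even in $v$, and $\bar R(2,2,n)$ is the part that is even in both $u$ and $v$. Put $\langle P\rangle_i=P_i$ for $i$ even, and $\langle P\rangle_i=zP_i$ for $i$ odd. Both subalgebras have basis $z^{2e}\langle P\rangle_i$, where in the second $P$ must have even order.

**Proposition 2.** *The following are minimal generating sets of $\bar R$. An index $i$ takes all its possible values.*

| $V$ | generators of $\bar R$ |
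|---|---|
| $(1,1,3)$, $(1,1,4)$ | $z,\ F_i,\ H_i,\ T_i$ |
| $(1,2,4)$, $(2,2,4)$ | $z^2,\ \langle F\rangle_i,\ \langle H\rangle_i,\ T_0,T_2,T_4,T_6$ |
| $(1,2,3)$ | $z^2,\ \langle F\rangle_i,\ \langle H\rangle_i,\ T_0,T_2,zT_3,\ (F^2)_6,\ (FT)_6$ |
| $(2,2,3)$ | $z^2,\ \langle H\rangle_i,\ \langle F^2\rangle_i,\ (FT)_0,(FT)_2,(FT)_4,(FT)_6$ |

*Proof of generation.* In each multidegree the exponent of $z$ is bounded. So it suffices to produce each basis element modulo higher powers of $z$. The first row now follows from (4).

In the other rows, (4) splits $\langle PQ\rangle_i$ as $\langle P\rangle_j\langle Q\rangle_{i-j}$, provided that $j$ and $i-j$ are not both odd. If $P$ has even order, the choice $j=\min(i,\operatorname{ord}P)$ works. Besides $z^2$, we therefore need only the monomials with no proper factor of even order:

- $F,H,T$ when $n=4$;
- $H,F^2,FT$ for $(2,2,3)$;
- $F,H,T,F^2,FT$ for $(1,2,3)$.

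In the last case $F^2$ and $FT$ are needed only with index 6, since smaller indices split as $i+0$, $2+2$ or $3+2$.

Now apply (5) with $i,j$ even. The error term lies in $z^2\bar R_+$, so $zJ_{i+j+1}$ is decomposable. The pair $(F,H)$ removes $zT_1,zT_3,zT_5$ when $n=4$, and $zT_1$ when $n=3$. The pair $(F^2,H)$ has $J\sim FT$, and removes $z(FT)_1,z(FT)_3,z(FT)_5$ when $n=3$. The listed elements remain.

*Proof of minimality.* The elements in each row have distinct multidegrees, so we show that each is indecomposable. This is clear for the listed power of $z$. By (4), the image of $\bar R$ modulo $z$ is a monoid algebra, and the listed elements without a factor $z$ are irreducible in that monoid.

Next consider $zF_i$, $zH_i$ and $z(F^2)_i$. Every product of listed elements that has the same multidegree is divisible by $z^2$. This is clear from the degree in the form $F$, except for products $\langle F\rangle_j\langle F\rangle_k$ in the case of $zH_i$. These do not occur, because they have degree at least $2n$ in $(u,v)$, while $zH_i$ has degree $2n-2$.

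Finally, the only product with the multidegree of $zT_3$ is $F_2H_2$, which is not divisible by $z$. ∎

To read off the six rows of Theorem 1, halve the degree in each vector that stands for a quadratic form, and add the invariants of the individual forms. Dropping one form also gives
$$\operatorname{hd}(a,n)=1\qquad(a\le2,\ n\in\{3,4\}).$$

### 3.3 The pairs $(3,4)$ and $(3,3)$

Use primes for the covariants of the second form. By (A) and Schur's lemma, $\bar R$ has basis $P|P':=(P,P')_k$, where $P$ and $P'$ are monomials of the same order $k$. The top Clebsch–Gordan component of a tensor product is given by multiplication of forms. Hence
$$(P|P')(Q|Q')\sim PQ|P'Q'+\text{terms of smaller order}.\tag{6}$$
By induction on the order, $\bar R$ is generated by the irreducible elements of the monoid of pairs $P|P'$.

For $(3,4)$, the monomial $P$ is a product of factors $H$ of order 2 and $F^2,FT$ of order 6. The monomial $P'$ is a product of factors $F',H'$ of order 4 and $T'$ of order 6. If a 6 occurs on the right, we can match it with $6$ or $2+2+2$ on the left. Otherwise we can match any two factors on the left with 4's. Using also $H'^3=T'^2$, we are left with 17 generators:

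| orders | generators | degrees |
|---|---|---|
| $6=6$ | $\{F^2,FT\}\mid T'$ | $5,7$ |
| $2+2+2=6$ | $H^3\mid T'$ | $9$ |
| $2+2=4$ | $H^2\mid\{F',H'\}$ | $5,6$ |
| $6+2=4+4$ | $\{F^2H,FTH\}\mid\{F'^2,F'H',H'^2\}$ | $6,7,8,8,9,10$ |
| $6+6=4+4+4$ | $\{F^4,F^3T\}\mid\{F'^3,F'^2H',F'H'^2\}$ | $7,8,9,9,10,11$ |

All have degree 4 or 6 in the cubic, except $\gamma=F^2|T'$, which has degree 2. So a decomposable linear combination of them lies in $\gamma\bar R_+$. By (6), the terms of top order in a nonzero element of $\gamma\bar R_+$ have the form $F^2P|T'P'$ with $P\ne1$. No listed element has this form, so the set is minimal.

For $(3,3)$ the matchings are $2=2$, $3=3$ and $2+2+2=3+3$. The last splits because $H^3=T^2$. So $H|H'$ and $\{F,T\}|\{F',T'\}$ generate $\bar R$, and $\operatorname{hd}(3,3)\le2$. There is a basic invariant of bidegree $(3,3)$: that component has basis $F^3|F'^3$, $FH|F'H'$, $T|T'$, but contains only two products of generators.

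### 3.4 Three quartics

Identify $V_4$ with the traceless symmetric $3\times3$ matrices, on which $G$ acts through $\mathrm{SO}_3$. Since $\mathrm O_3=\mathrm{SO}_3\times\{\pm I\}$, (B) shows that $R(4,4,4)$ is generated by traces of words in three such matrices $X,Y,Z$.

Let $a,b,c,d$ denote nonempty words, and let $\equiv$ denote equality modulo decomposables. Let $\{a,b,c\}$ be the sum of the six products of $a,b,c$. The polarized Cayley–Hamilton theorem gives $\operatorname{tr}(\{a,b,c\}d)\equiv0$. In particular,
$$\operatorname{tr}(X^3a)\equiv0,\qquad \operatorname{tr}(XaXb)\equiv-\operatorname{tr}(X^2ab)-\operatorname{tr}(X^2ba).\tag{7}$$

**Claim.** $D(a,b):=\operatorname{tr}(X^2aXb)$ is decomposable.

*Proof.* Replacing $b$ by $bX$ in (7) gives $D(a,b)\equiv-D(b,a)$. Put $[a,b,c]=D(ab,c)$. Expanding $\operatorname{tr}(\{X^2,a,b\}Xc)$ and $\operatorname{tr}(\{X^2,a,bX\}c)$ gives
$$[a,b,c]+[b,a,c]-[c,a,b]-[c,b,a]\equiv0,$$
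$$[a,b,c]-[a,c,b]-[c,a,b]+[c,b,a]\equiv0.$$
Subtracting, we get $3[c,b,a]\equiv[c,b,a]+[b,a,c]+[a,c,b]$. So the bracket is invariant under cyclic rotation, and $D(ab,c)\equiv-D(a,bc)$.

Moving $bc$ across in one step or in two shows that $D(abc,d)$ is congruent to both $-D(a,bcd)$ and $D(a,bcd)$. This proves the claim when the two arguments have total length at least 4.

If $a$ and $b$ are powers of letters, transposition gives $D(a,b)=D(b,a)$, so $D(a,b)\equiv0$. This covers length 2 and, after rotation, length 3 with a repeated letter. With three distinct letters, rotate $X$ to the front and use (7). ∎

By (7) and the claim, the trace of a word of length at least 4 that contains some letter three times is decomposable. If a letter occurs twice, (7) brings its two occurrences together. So, using transposition, $R$ is generated by
$$\operatorname{tr}X^3,\quad \operatorname{tr}Y^3,\quad \operatorname{tr}Z^3,\quad \operatorname{tr}(X^iY^jZ^k)\quad(i,j,k\le2,\ \ i+j+k\ge2).$$

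We can omit $\tau=\operatorname{tr}(X^2Y^2Z^2)$. Indeed, reducing $\operatorname{tr}(XYZXZY)$ by (7) gives $4\tau$ if we start with $X$, and $-2\tau$ if we start with $Z$. This leaves 25 nonzero generators of distinct multidegrees, with degrees $2^6,3^{10},4^6,5^3$.

Those of degree at most 3 are indecomposable because $R_1=0$. For the others, take
$$(X,Y,Z)=(x^4+2x^3y,\ \ y^4+2xy^3,\ \ x^2y^2).$$
All quadratic generators except $\operatorname{tr}Z^2$ vanish here. Hence so do all decomposables of multidegree $(2,2,0)$ or $(2,2,1)$. But $X^2$ and $Y^2$ correspond, up to scalars, to the Hessians $x^4$ and $y^4$. Thus
$$\operatorname{tr}(X^2Y^2)\sim(x^4,y^4)_4\ne0,\qquad \operatorname{tr}(X^2Y^2Z)\sim((x^4,y^4)_2,x^2y^2)_4\neq0.$$
Both are therefore indecomposable. So is $\operatorname{tr}(X^2YZ)$, as we see by setting $Z=Y$. By symmetry the set is minimal. Dropping $Z$ gives $\operatorname{hd}(4,4)=1$.

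## 4. Systems of parameters

Let $\mathcal Z_d\subset\operatorname{Spec}R$ be the zero set of $R_d$, and let $C$ be a closed cone. A general element of $R_d$ does not vanish identically on any component of $C$ that is not contained in $\mathcal Z_d$. So $k$ general elements of $R_d$ cut $C$ in dimension at most
$$\max\bigl(\dim C-k,\ \dim(C\cap\mathcal Z_d)\bigr).\tag{8}$$

### 4.1 Linear and quadratic forms

Use the generators of §3.1. On $\mathcal Z_2$ we have $u_a=\alpha_au$ and $q_i=\beta_iq$, with $q$ nilpotent. The only generators that can be nonzero there are the cubic ones $\alpha_a\alpha_b\beta_i\det(u,qu)$. If $st=0$, then $\mathcal Z_2=\{0\}$, and $m$ general quadratic invariants form an hsop. Otherwise
$$\dim\mathcal Z_2\le s+t-1,\qquad \mathcal Z_2\cap\mathcal Z_3=\{0\}.$$

On $\mathcal Z_3$ there are two possibilities. If the $u_a$ span $\mathbb C^2$, all $q_i$ vanish. If not, the $u_a$ are zero or multiples of one common eigenvector of the $q_i$. Then only the generators $\operatorname{tr}(q_iq_j)$ survive. They form a symmetric matrix of rank at most 2, since any three $q_i$ are dependent. Hence
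$$\dim\mathcal Z_3\le\max(2s-3,\ 2t-1).$$

Let $C$ be the zero set of $s+2t-2$ general quadratic invariants. By (8), $\dim C\le s+t-1$. In every mixed row except $(1^4,2)$, (8) also gives $C\cap\mathcal Z_3=\{0\}$, so $s+t-1$ general cubic invariants complete an hsop.

For $(1^4,2)$ we get $\dim(C\cap\mathcal Z_3)\le1$. Three general cubic invariants cut $C$ down to dimension 1. One invariant of degree 6 completes the hsop, because $\mathcal Z_6=\{0\}$.

### 4.2 The triples $(a,b,n)$

Let $\mathcal B$ be the set of basic invariants of the individual forms. Where $\mathcal B$ vanishes, the first two forms are given by vectors $u,v$ as in §3.2, and in suitable coordinates
$$F=x^{n-1}(\alpha x+\beta y),\qquad H\sim\beta^2x^{2n-4},\qquad T\sim\beta^3x^{3n-6}.\tag{9}$$

Choose multihomogeneous invariants $A_u,B_u,E$ that restrict to $F(u),H(u),z$, squared where parity requires it. Define $A_v,B_v$ in the same way. The degrees of $(A_u,B_u)$ are:

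| | $u$ linear | $u$ quadratic |
|---|---|---|
| $n=3$ | $4,4$ | $5,3$ |
| $n=4$ | $5,6$ | $3,4$ |

The degree of $E$ is 2 if $a=b$, and 3 otherwise. If $F\ne0$, the equations $A_u=B_u=0$ put $u$ at the multiple root of $F$. So $\mathcal B,A_u,A_v,B_u,B_v,E$ define the nullcone.

**For $(1,1,3)$ and $(1,2,4)$**, take $\mathcal B,E,A_u,B_v$, together with $B_u+A_v$ and $B_u+A_v^2$ respectively. Suppose that these vanish. Either $u=0$, so $B_u=0$, or $v$ is a multiple of $u$, so $A_v=0$. In both cases the last invariant gives $B_u=A_v=0$.

**For $(1,1,4)$, $(2,2,3)$ and $(2,2,4)$**, take $\mathcal B,A_u,A_v,B_u+B_v$, together with $B_u+E^3$, $B_u^2+E^3$ and $B_u+E^2$ respectively. Suppose that these vanish. If $B_u\ne0$, then $B_v\ne0$, so $u$ and $v$ both lie at the simple root of $F$. Then $E=0$, which contradicts the last equation. Hence $B_u=B_v=E=0$.

**For $(1,2,3)$**, with forms $l,q,F$, take $E=\operatorname{res}(l,q)$, $B_v=(H,q)_2$ and $A_v=\operatorname{res}(q,F)$, of degrees $3,3,5$. Fix $q\ne0$. Then $E$ is a nonzero function of $l$. As functions of $F$, $A_v$ is a product of two nonzero linear forms, and $B_v$ is a quadratic form of rank 3 or 4, hence irreducible. The locus $q=0$ has codimension 3, so the whole zero set has codimension 3 in $V$.

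These three invariants are therefore a regular sequence in $\mathcal O(V)$, and so in its direct summand $R$. Their zero set in $\operatorname{Spec}R$ has dimension 3. It meets $\mathcal Z_4$ only at $0$, since $R_4$ contains $\operatorname{disc}(q)^2$, $\operatorname{disc}F$, $A_u$ and $B_u$. By (8), three general invariants of degree 4 complete an hsop.

### 4.3 The modules $(3,4)$ and $(4,4,4)$

Suppose that $F,F'$ are nonzero nullforms with different multiple roots, and that $F'$ is a quartic. We may take $F$ as in (9) and $F'=y^3(\alpha'y+\beta'x)$. We show that the invariants chosen below cannot all vanish on such a pair.

**For $(3,4)$**, take $\mathcal B$, $\ H^2|F'+F^2|T'$, $\ H^2|H'$ and $\operatorname{res}(F,F')$. The degrees are $2,\dots,7$. We have
$$H^2|F'\sim\beta^4\alpha',\qquad F^2|T'\sim\alpha^2\beta'^3,\qquad H^2|H'\sim\beta^4\beta'^2.$$
If the invariants of degrees 5 and 6 vanish, then $\beta=\beta'=0$, and the resultant is nonzero. So we have an hsop.

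**For $(4,4,4)$**, the quadratic and cubic invariants include
$$F|F'\sim4\alpha\alpha'-\beta\beta',\qquad H|F'\sim\beta^2\alpha',\qquad F|H'\sim\alpha\beta'^2.$$
These cannot all vanish, so $\mathcal Z_2\cap\mathcal Z_3=\{0\}$.

The six quadratic generators vanish exactly when the three vectors lie in an isotropic plane of $V_4\cong\mathbb C^5$. Such planes form a 3-dimensional family, so this locus has dimension $3+6=9$ and codimension 6. As in §4.2, the six generators form a regular sequence in $R$. By (8), six general cubic invariants complete an hsop.

All entries of the table are now proved. It remains to show that the list is complete.

## 5. Completeness of the list

Call $V$ *large* if $\operatorname{hd}V\ge16$.

**Lemma 3.** *Let $V=W\oplus U$, let $w\in W$ have closed orbit and stabilizer $K$, and put $N=(W/\mathfrak gw)\oplus U$. In each degree in $U$, the algebra $R$ has at least as many basic invariants as $\mathcal O(N)^K$. Moreover, $\operatorname{hd}V\ge\operatorname{hd}\mathcal O(N')^K$ for every $K$-submodule $N'$ of $N$.*

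*Proof.* By (D), the functions $\nu\mapsto P(w+\nu)-P(w)$, with $P$ basic, span the cotangent space of $N/\!/K$ at $0$. Each has the same degree in $U$ as $P$. This proves the first statement. The second follows from (1), since the two quotients have equal dimension. ∎

Suppose that $K$ is diagonal, so that it is a cyclic group $\mu_k$ or the torus $\mathbb C^*$. The weights of $V_n$ are $n,n-2,\dots,-n$. To obtain the weights of $N$ from those of $V$, delete $2$ and $-2$, and also one $0$ if $K$ is finite. For $\mu_k$, read the weights modulo $k$. The basic invariants of $N$ are the monomials whose list of weights, or *type*, has sum zero and no proper nonempty sublist of sum zero.

A finite stabilizer that contains a diagonal element of order at least 3 is diagonal in each of the following cases.

1. Some nonzero component of $w$ has odd degree. Then $-1\notin K$, so $K$ has odd order and is cyclic.
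2. $K$ fixes a point of $\mathbb P^1$. Again $K$ is cyclic.
3. $K$ preserves $\{0,\infty\}$, and $w$ contains a monomial $(xy)^k$ with $k$ odd. Antidiagonal matrices change the sign of that monomial.

### 5.1 The slice of order three

Put $g=x^6+x^3y^3+y^6$. The following points are stable. Components not shown are zero.

| $V$ | $w$ | case |
|---|---|---|
| $(n)$, $n\ge11$ odd | $(xy)^{(n-3)/2}(x^3+y^3)$ | 1 |
| $(3,8)$, and $(a,3,4)$ for $a\le4$ | $x^3+y^3$ | 1 |
| $(n)$, $n\ge12$ even | $x^3(xy)^{(n-12)/2}(x^9+y^9)$ | 2 |
| $(8,8)$ | $(x^7y,\ xy^7)$ | 2 |
| $(10)$ | $(xy)^2g$ | 3 |
| $(6,b)$ for $b=4,6,8$ | $(g,\ (xy)^{b/2})$ | 3 |
| $(2,8)$ | $(xy,\ x^7y+xy^7)$ | 3 |

In every row, either $K=\mu_3$, or $K=\mu_6$ and $-1$ acts trivially. So only weights modulo 3 matter. The module $V_n$ has $\lceil n/3\rceil$ weights congruent to 1. Hence $V$ has at least four, and $N$ contains the weights $\pm1$ three times each.

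These six variables give 9 monomials of type $(1,-1)$ and 20 of types $\pm(1,1,1)$. Therefore
$$\operatorname{hd}V\ge29-6=23.$$

### 5.2 Four other slices

Each type below is counted together with its negative.

| $V$ | $w$ | $K$ | weights of $N'$ | types | lower bound for hd |
|---|---|---|---|---|---|
| $(5,b)$, $b\ge3$ | $x^5+y^5$ | $\mu_5$ | $\pm1,\pm1,\pm2$ | $(1^5),(1^3,2),(1^2,-2)$ | $2(6+4+3)-6=20$ |
| $(9)$ | $xy(x^7+y^7)$ | $\mu_7$ | $\pm1,\pm2,\pm3$ | $(a^j,-ja)$, $2\le j\le6$ | $30-6=24$ |
| $(2,3,3)$ | $xy$ | $\mathbb C^*$ | $\pm1,\pm1,\pm3,\pm3$ | $(a,-a),(1^3,-3)$ | $8+16-7=17$ |
| $(3,6)$ | $x^3y^3$ | $\mathbb C^*$ | $\pm1,\pm3,\pm4,\pm6$ | $(a,-a)$ and ten more | $4+20-7=17$ |

The ten further types in the last row are
$$(1^3,-3),\quad (1^4,-4),\quad (1,3,-4),\quad (1^6,-6),\quad (1^3,3,-6),$$
$$(3,3,-6),\quad (1,1,4,-6),\quad (1,1,4,-3,-3),\quad (1,6,-3,-4),\quad (1,1,6,-4,-4).$$

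### 5.3 Slices combined with the grading

In the next four cases, Lemma 3 supplies basic invariants of low degree in $U$. We add others of higher degree in $U$.

**The module $(4,8)$.** Let $U=V_8$, and let $w\in V_4$ be a diagonal matrix with distinct eigenvalues, in the model of §3.4. It corresponds to a quartic with distinct roots. The stabilizer acts as the Klein four-group, and trivially on the plane $V_4/\mathfrak gw$. Each involution has trace 1 on $V_8$. So $V_8$ contains the trivial character three times and each other character twice.

The slice thus has $5+9+8=22$ basic invariants, of degree at most 3. The octavic has seven more, of degrees $4,\dots,10$. So $\operatorname{hd}\ge29-11=18$.

**The module $(2,4,4)$.** Let $w=xy$ and $U=(4,4)$. The slice has weight $0$ three times, and weights $\pm2,\pm4$ twice each. The types $(0)$, $(a,-a)$ and $\pm(2,2,-4)$ give $3+8+12=23$ basic invariants of degree at most 3.

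In $U$-degree 4 we add $\operatorname{tr}(X^2Y^2)$ from §3.4, together with $((T,F')_4,q)_2$ and $((T',F)_4,q)_2$, where $q$ is the quadratic form. A product with the multidegree of $((T,F')_4,q)_2$ has a factor that does not involve $F'$. A quartic has no covariant of order 2, so this factor is an invariant of $F$ alone, and vanishes at $F=x^3y$. But there $T\sim x^6$, so $((T,F')_4,q)_2$ does not vanish identically. It is therefore indecomposable, as is its mirror image. So $\operatorname{hd}\ge26-10=16$.

**The module $(1,3,3)$.** Let $w=x^3+y^3$ be the first cubic, and let $U=(1,3)$. The slice has weight $0$ three times and weights $\pm1$ twice, modulo 3. This gives $3+4+8=15$ basic invariants of degree at most 3.

By §3.2, $R(U)$ has four basic invariants, all of degree at least 4. The following four covariants also have $U$-degree at least 4, and are indecomposable.

- $(F,F')_1$, of order 4. The only product of the same bidegree is $FF'$, of order 6.
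- $(H,F')_1$, and symmetrically $(H',F)_1$. The only product with the multidegree of the first is $F\cdot(F,F')_3$. It vanishes at $F'=F$, while $(H,F)_1\ne0$.
- $(H'^2,F)_3$, of order 1. A product with this multidegree has a factor that is a covariant of $F'$ of order at most 1, hence an invariant. It vanishes at $F'=x^2y$, while $(x^4,F)_3\neq0$.

So $\operatorname{hd}\ge23-7=16$.

**The module $(2,5)$.** Let $w=xy$ and $U=V_5$. The slice has weights $0,\pm1,\pm3,\pm5$. It has 14 basic invariants of degree at most 6, of types $(0)$, $(a,-a)$ and
$$\pm(1^3,-3),\quad \pm(1,1,3,-5),\quad \pm(1,5,-3,-3),\quad \pm(1^5,-5),\quad \pm(1,3,3,3,-5,-5).$$

We find eight more, of $U$-degree at least 8, in the algebra (2) of covariants of even order. Three are the invariants $I_8,I_{12},I_{18}$ of the quintic. Let $C_{d,k}$ be the space of covariants of degree $d$ and order $k$. Formula (E) gives $\dim C_{4,4}=2$, $\dim C_{8,4}=4$, and:

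| $d$ | 2 | 4 | 6 | 8 | 10 | 12 | 16 |
|---|---|---|---|---|---|---|---|
| $\dim C_{d,2}$ | 1 | 0 | 2 | 1 | 4 | 2 | 4 |

For $d=8,10,12,16$, the decomposable part of $C_{d,2}$ in this algebra is
$$I_4C_{d-4,2}+I_8C_{d-8,2}+I_{12}C_{d-12,2}.$$
Its dimension is at most $0,3,1,3$ respectively, so each of these four degrees contributes a basic invariant.

The decomposable part of $C_{8,4}$ is $I_4C_{4,4}+C_{2,2}C_{6,2}$. Both summands contain $I_4C_{2,2}^2$, so the sum has dimension at most 3. This gives the eighth invariant, and $\operatorname{hd}\ge22-6=16$.

### 5.4 The remaining cases

**The module $(7)$.** There are no invariants of odd degree. By (E), the dimensions of $R_d$ for $d=2,4,6,8,10,12,14,18$ are $0,1,0,4,0,10,4,13$ (see also [BDP, Table 1]). In degrees $8,12,14,18$, the decomposables are therefore $R_4R_{d-4}$. So $r\ge1+3+6+4+9=23$, and $\operatorname{hd}\ge18$.

**The module $(3,3,3)$.** The space $R_+/R_+^2$ is a polynomial representation of $\mathrm{GL}_3$. By §3.3 and (A), it contains the weights $(1,1,0)$, $(4,0,0)$ and $(3,3,0)$. Irreducible polynomial representations containing these weights have dimension at least 3, 15 and 10 respectively. So $r\ge28$, and $\operatorname{hd}\ge19$.

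**Five more modules.** By (A), $\operatorname{hd}(1,5)=18$ and $\operatorname{hd}(1,6)=20$. By (3), the modules $(2,6)$, $(1,8)$ and $(1,4,4)$ are large, because $(1,6)$, $(2,8)$ and $(2,4,4)$ are.

### 5.5 Proof of Theorem 1

Let $4\le\operatorname{hd}V\le15$. By (1), no summand of $V$ is large. We have shown that the following are large:

- $V_7$, and $V_n$ for $n\ge9$;
- every pair with an entry 5, 6 or 8;
- every triple with entries at most 4 and at least two entries in $\{3,4\}$, except $(4,4,4)$.

The remaining single forms have $\operatorname{hd}\le3$ by (A). So $p\ge2$ and all $n_i\le4$. If all $n_i\le2$, apply §3.1. Assume now that some entry $n$ is 3 or 4.

If $p=2$, then $V=(3,4)$, since the other pairs have $\operatorname{hd}\le2$ by Section 3. If $p=3$, then $V$ is one of the seven triples in the table.

If $p\ge4$, take a summand $(a,b,c,n)$. Either $a,b,c\le2$, or the summand is $(4,4,4,4)$. Count by inclusion–exclusion the basic invariants that omit at least one of the first three forms. The numbers $m=\dim V-3$ satisfy the corresponding identity exactly, so
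$$\begin{aligned}\operatorname{hd}(a,b,c,n)\ \ge\ &\operatorname{hd}(a,b,n)+\operatorname{hd}(a,c,n)+\operatorname{hd}(b,c,n)\\ &-\operatorname{hd}(a,n)-\operatorname{hd}(b,n)-\operatorname{hd}(c,n)+\operatorname{hd}(n).\end{aligned}$$
The right side is at least $3\cdot8-3=21$, a contradiction. ∎

## 6. A complement on single forms

A separate result of Brouwer and Popoviciu [BP, Theorem 1.1] states that $\operatorname{hd}V_n>100$ for $n\ge11$. It is not needed for Theorem 1, but the same method proves it for all $n\ne12$. For $n=12$, [BP] quotes a machine computation giving $r\ge113$, which we do not reprove.

**Proposition 4.** *If $n\ge11$ and $n\ne12$, then $\operatorname{hd}V_n>100$.*

*Proof.* For $n\ge19$, the slice of §5.1 contains the weights $\pm1$ six times. So $\operatorname{hd}\ge36+2\cdot56-12=136$.

For $13\le n\le18$, take $w=(xy)^{(n-5)/2}(x^5+y^5)$ if $n$ is odd, and $w=(xy)^{(n-10)/2}(x^{10}+x^5y^5+y^{10})$ if $n$ is even. If $n\ne16$, then $K$ acts as $\mu_5$, and $N$ contains $\pm1$ three times and $\pm2$ twice. The types $(1^5),(1^3,2),(1^2,-2),(2^5)$ and their negatives give
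$$\operatorname{hd}\ge2(21+20+12+6)-10=108.$$

If $n=16$, then $K$ is generated by $\mu_{10}$ and an antidiagonal element, which negates weights. Here $N$ contains $\pm1$ four times and $\pm2$ twice. The first three types give $56+40+20=116$ basic invariants of $\mu_{10}$. Their $K$-averages remain independent modulo the decomposable $\mu_{10}$-invariants, and hence modulo the decomposable $K$-invariants. So $\operatorname{hd}\ge116-14=102$.

For $n=11$, take $w=(xy)^2(x^7+y^7)$. Then $K=\mu_7$, and the nonzero weights of $N$ are $\pm1,\pm2,\pm3,\pm3$. Consider the types
$$(1^7),\quad (1^5,2),\quad (1^4,3),\quad (1^3,4),\quad (1^2,5),\quad (1^3,2,2),\quad (1^2,2,3),$$
of total length 34. Their multiples by the six units modulo 7 are all distinct. A type with $e$ entries equal to $\pm3$ gives at least $1+e$ monomials. So the six multiples of a type of length $\ell$ give at least $6+2\ell$. Hence $\operatorname{hd}\ge42+68-8=102$. ∎
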